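# Elephant random walks on all coverings of dipole graphs: local limit theorem, recurrence, and a Gamma law for returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naganuma and Yura proved limit theorems for the elephant random walk on a covering of a dipole graph when the step sets at the two vertex types are disjoint. They left the partially overlapping case, such as the brick-wall lattice, open. We solve that case: the walk splits into three components, each with its own memory exponent. For every overlap and in every dimension, we then prove a local limit theorem in all regimes, with a strictly positive analytic limit density, and we decide recurrence. In the planar recurrent case, the number of returns divided by $\log n$ converges to a Gamma law whose shape depends on the memory.

## 1. Introduction

### 1.1 The model

Let $A\subset\mathbb R^d$ be a finite set with $m\ge2$ elements. Put $A_k=A$ for odd $k$, $A_k=-A$ for even $k$, and $V=A\cup(-A)$. For $p,q\in[0,1]$ let
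$$\alpha=\frac{mp-1}{m-1},\qquad \beta=\frac{mq-1}{m-1},\qquad \gamma=\frac{\alpha+\beta}2,\qquad \delta=\frac{\alpha-\beta}2 .$$
For $v\in V$ define a probability measure on $A_k$ by
$$K_k(v,w)=\begin{cases}\alpha 1_{\{w=v\}}+(1-\alpha)/m,& v\in A_k,\\ \beta 1_{\{w=-v\}}+(1-\beta)/m,& v\notin A_k.\end{cases}$$

The first step $X_1$ is uniform on $A$. At time $k\ge2$, an independent uniform time $U_k\in\{1,\dots,k-1\}$ is chosen, and $X_k$ is drawn from $K_k(X_{U_k},\cdot)$. Thus an admissible remembered step is repeated with probability $p$, and an inadmissible one is reversed with probability $q$. The walk is $S_n=X_1+\dots+X_n$. This is the model of [NY, §§2.2 and 7].

Write
$$Q=A\cap(-A),\qquad D=A\setminus Q .$$
The hexagonal lattice has $Q=\emptyset$. The usual elephant random walk (ERW) on $\mathbb Z^d$ has $D=\emptyset$. For the brick wall both sets are nonempty.

### 1.2 Previous results

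* For $Q=\emptyset$ and $\gamma,\delta<1$, Naganuma and Yura [NY] proved strong laws, variance asymptotics, central limit theorems for $\delta\le1/2$, and convergence of $S_n/n^\delta$ to a nonconstant limit for $\delta>1/2$. They state that the partially overlapping case is open.
* The corresponding results on $\mathbb Z^d$ are due to Bercu and Laulin [BL]. Shibata [Sh] treats periodic lattices, including the brick wall, for a different model in which each vertex type has a separate memory.
* Qin [Q] classified recurrence on $\mathbb Z^d$. Curien and Laulin [CL] gave another proof of planar recurrence.
* Local limit theorems are known on $\mathbb Z$. Murahara and Tokumitsu [MT] treat the diffusive and critical regimes, with optimal rates, and Trinas and Valle [TV] treat the superdiffusive regime. Both use exact one-dimensional recursions. In higher dimensions, Peres and Qin [PQ] proved upper bounds on transition probabilities.
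* Guérin, Laulin and Raschel [GLR] proved that the superdiffusive limit on $\mathbb Z^d$ has a smooth density with full support for $d\le3$. They left $d\ge4$ open.

### 1.3 New results

Our standing assumption is

**(H)** $\gamma<1$, $\delta<1$, and $p<1$ if $Q\neq\emptyset$.

It holds whenever $p<1$, and for $Q=\emptyset$ it is the assumption of [NY]. The extra condition is needed because the walk repeats $X_1$ forever if $p=1$ and $X_1\in Q$.

Put
$$\rho=\frac{|Q|(1-\gamma)}{|Q|(1-\gamma)+|D|(1-\alpha)}\qquad(\rho=0\text{ if }Q=\emptyset).$$
Let $\mu_k$ spread mass $\rho$ uniformly over $Q$ and mass $1-\rho$ uniformly over $A_k\setminus Q$. By (H), its support is $A_k$. Put $\nu_\infty=(\mu_1+\mu_2)/2$, and let $\nu_n$ be the empirical distribution of $X_1,\dots,X_n$.

Let $\bar v$ be the average of $D$, and let $\chi=1_D-1_{-D}$. Averages over the empty set are $0$. Define three functions on $V$, three exponents and three matrices:

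| $i$ | $g_i(v)$ | $\lambda_i$ | $\Sigma_i$ |
|---|---|---|---|
| 1 | $v\,1_Q(v)$ | $\alpha$ | $\frac{\rho}{\lvert Q\rvert}\sum_{v\in Q}vv^\top$ |
| 2 | $v\,1_{V\setminus Q}(v)-\chi(v)\bar v$ | $\delta$ | $\frac{1-\rho}{\lvert D\rvert}\sum_{v\in D}(v-\bar v)(v-\bar v)^\top$ |
| 3 | $\chi(v)\bar v$ | $\delta\lvert Q\rvert/m$ | $\rho(1-\rho)\,\bar v\bar v^\top$ |

Then $S_n=S^1_n+S^2_n+S^3_n$, where $S^i_n=\sum_{k\le n}g_i(X_k)$. Let
$$I=\{i:\Sigma_i\ne0\},\qquad I^+=\{i\in I:\lambda_i>1/2\},\qquad \lambda_*=\max_{i\in I}\lambda_i .$$
For $i\in I$, the function $g_i$ takes values in $E_i=\operatorname{range}\Sigma_i$. For $i\notin I$, the sum $S^i_n$ is deterministic and bounded: it is $0$ or $\bar v1_{\{n\text{ odd}\}}$. If $3\in I$, then $\lambda_3=|Q|(p-q)/(2m-2)<1/2$, so $I^+\subset\{1,2\}$.

Let $s_\lambda(n)$ equal $\sqrt n$, $\sqrt{n\log n}$ or $n^\lambda$ according as $\lambda<1/2$, $\lambda=1/2$ or $\lambda>1/2$. Write $s_i=s_{\lambda_i}$.

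**Theorem 1 (arbitrary overlap).** Assume (H). Then $\nu_n\to\nu_\infty$ and $S_n/n\to0$ almost surely. Moreover,
$$\big(S_n^i/s_i(n)\big)_{i\in I}\Rightarrow (W_i)_{i\in I},$$
with convergence of all moments. The $W_i$ are centred, nonconstant and uncorrelated, and the following hold.

1. If $\lambda_i<1/2$, then $W_i\sim N(0,\Sigma_i/(1-2\lambda_i))$. If $\lambda_i=1/2$, then $W_i\sim N(0,\Sigma_i)$. These Gaussian vectors and the family $(W_i)_{i\in I^+}$ are mutually independent.
2. For $i\in I^+$, the convergence holds almost surely and in every $L^r$, $r<\infty$.
3. Almost surely, $S_n=O(\sqrt{n\log\log n})$ if $\lambda_*<1/2$, and $S_n=O(\sqrt{n\log n\log\log\log n})$ if $\lambda_*=1/2$.

In particular, $\mathbb E|S_n-\mathbb ES_n|^2\sim\sum_{i\in I}s_i(n)^2\,\mathbb E|W_i|^2$. The limit theorems of [NY] follow from the case $Q=\emptyset$, where $I=\{2\}$.

For the finer results we make a stronger assumption, which implies (H).

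**(E)** The set $A-A$ generates a lattice $\Lambda$ of rank $d$. In addition, either $0<p<1$, or $Q=\emptyset$ and $0<q<1$.

The lattice condition holds for every periodic realization of a $d$-dimensional crystal over a dipole graph, with $\Lambda$ the lattice of periods. Write $|\Lambda|$ for its covolume. Then $S_n\in\Lambda_n$, where $\Lambda_n=\Lambda$ for even $n$ and $\Lambda_n=A+\Lambda$ for odd $n$.

Different directions may need different normalizations. List the distinct sequences among $(s_i)_{i\in I}$ as $\sigma_1\gg\sigma_2\gg\cdots$. Let $H_j$ be the sum of the $E_i$ with $s_i\in\{\sigma_1,\dots,\sigma_j\}$, and let $H_0=\{0\}$. Let $P_j$ be the orthogonal projection onto $H_j\cap H_{j-1}^\perp$. Set
$$B_n=\sum_j\sigma_j(n)P_j,\qquad W=\sum_jP_j\sum_{i\in I:\,s_i=\sigma_j}W_i .$$
If $Q$ or $D$ is empty, or if $\lambda_*<1/2$, then $B_n$ is just the scalar $s_{\lambda_*}(n)$.

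**Theorem 2 (local limit theorem).** Assume (E). Then $W$ has a density $f$ that is strictly positive on $\mathbb R^d$ and extends to an entire function on $\mathbb C^d$. Moreover,
$$\sup_{x\in\Lambda_n}\Big|\det B_n\cdot\mathbb P(S_n=x)-|\Lambda|\,f(B_n^{-1}x)\Big|\longrightarrow0 .$$

**Theorem 3 (recurrence).** Assume (E). If $d=1$ and $\lambda_*\le1/2$, or if $d=2$ and $\lambda_*<1/2$, then almost surely every vertex of $\Lambda\cup(A+\Lambda)$ is visited infinitely often. In all other cases $|S_n|\to\infty$ almost surely.

Let $R_n=\#\{1\le k\le n:S_k=0\}$. Put $\varpi=1$ if $A\subset\Lambda$, and $\varpi=2$ otherwise.

**Theorem 4 (number of returns).** Assume (E), $d=2$ and $\lambda_*<1/2$. Put
$$\Sigma=\sum_{i\in I}\Sigma_i,\qquad \Sigma_\infty=\sum_{i\in I}\frac{\Sigma_i}{1-2\lambda_i},\qquad \kappa=\sqrt{\frac{\det\Sigma}{\det\Sigma_\infty}},\qquad c_0=\frac{|\Lambda|}{2\pi\sqrt{\det\Sigma}} .$$
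Then $R_n/\log n\Rightarrow (c_0/\varpi)\,\Gamma_\kappa$, with convergence of all moments. Here $\Gamma_\kappa$ has density $x^{\kappa-1}e^{-x}/\Gamma(\kappa)$ on $(0,\infty)$.

### 1.4 Examples

Take $0<p<1$.

**Brick wall.** Here $A=\{\pm e_1,e_2\}$ and $\rho=(2-p-q)/(3-2p-q)$.

* The horizontal coordinate has exponent $(3p-1)/2$, so its phase transition is at $p=2/3$ for every $q$. For $p<2/3$ its limiting variance is $\rho/(2-3p)$.
* The vertical coordinate is always diffusive, with limiting variance $\rho(1-\rho)/(1-p+q)$.
* For $p<2/3$, $p=2/3$ and $p>2/3$, the probability $\mathbb P(S_{2n}=0)$ is asymptotic to a positive constant times $n^{-1}$, $n^{-1}(\log n)^{-1/2}$ and $n^{-3p/2}$, respectively.
* The walk is recurrent exactly when $p<2/3$, and then $\kappa=\sqrt{(2-3p)(1-p+q)}$. At $p=2/3$ it is transient, although its expected number of returns is infinite.

**Hexagonal lattice.** The walk is recurrent exactly when $p-q<2/3$. In that case $R_n/\log n\Rightarrow\frac{3\sqrt3}{4\pi}\Gamma_{1-3(p-q)/2}$.

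**The ERW on $\mathbb Z^d$.** Theorem 2 gives the density of the superdiffusive limit in every dimension. On $\mathbb Z^2$ with $p<5/8$, Theorem 4 gives
$$\pi R_n/\log n\Rightarrow\Gamma_{(5-8p)/3}.$$
At $p=1/4$ this is the exponential law of Erdős and Taylor [ET]. To my knowledge, Theorem 2 for $d\ge2$ and Theorem 4 are new even for this classical model.

The main new tool is Lemma 9. It bounds characteristic functions down to the critical and superdiffusive frequency scales.

**Notation.** Constants $c,C>0$ depend only on $A,p,q$, unless stated otherwise. The norm $\|\cdot\|$ is the supremum norm for functions and the $\ell^1$ norm for measures. A *history* of length $\ell$ is a value of $(X_1,\dots,X_\ell)$ with positive probability. We write $\mathbb P_\ell,\mathbb E_\ell$ for conditioning on it, and put
$$\Delta_k(g)=g(X_k)-\mathbb E_{k-1}g(X_k).$$
The conditional law of $X_k$ given the past is $\nu_{k-1}K_k$.

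## 2. Linear structure and proof of Theorem 1

Write $K_k=K+(-1)^{k-1}K'$, where $K=(K_1+K_2)/2$.

**Lemma 5.** The functions $g$ on $V$ with $\nu_\infty(g)=0$ are spanned by eigenfunctions of $K$ with eigenvalues in $[-1,1)$. Moreover, $Kg_i=\lambda_ig_i$ and $\nu_\infty K_k=\mu_k$. For all $\theta_i\in\mathbb R^d$,
$$\operatorname{Var}_{\mu_k}\Big(\sum_i\theta_i\cdot g_i\Big)=\sum_i\theta_i^\top\Sigma_i\theta_i.\tag{1}$$

*Proof.* Suppose $g$ has zero sum on both $A$ and $-A$. Then $Kg(v)=\alpha g(v)$ on $Q$, and $Kg(v)=\frac12(\alpha g(v)+\beta g(-v))$ off $Q$. Hence:

* functions supported on $Q$ with zero sum have eigenvalue $\alpha$;
* odd functions vanishing on $Q$ with zero sum on $D$ have eigenvalue $\delta$;
* even functions vanishing on $Q$ with zero sum on $D$ have eigenvalue $\gamma$.

Direct substitution also gives
$$K\chi=\frac{\delta|Q|}m\chi,\qquad K(1_Q-\rho)=\frac{\alpha|D|+\gamma|Q|}{m}(1_Q-\rho).$$
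All these functions have $\nu_\infty$-mean zero, and together with the constants they span $\mathbb R^V$. By (H), the eigenvalues of the nonzero ones lie in $[-1,1)$. The coordinates of the $g_i$ are among these functions.

By symmetry, $\nu_\infty K_k$ is uniform on $Q$ and on $A_k\setminus Q$, and its mass on $Q$ does not depend on $k$. That mass is therefore $\nu_\infty(K1_Q)=\rho$.

Finally, $g_1$ and $g_2$ have disjoint supports and zero sum on each of $Q$ and $A_k\setminus Q$, while $g_3$ is constant on each of these sets. So the $g_i$ are uncorrelated under $\mu_k$, and their covariances are the $\Sigma_i$. ∎

We use the standard martingale weights of the ERW [BL, NY]. For $|\lambda|\le1$ and $2\le k\le n$, put
$$\zeta_n=\frac{\Gamma(n+\lambda)}{\Gamma(n)}\sim n^\lambda,\qquad w_{k,n}=\frac{\zeta_n}{\zeta_k}\asymp\Big(\frac nk\Big)^\lambda,\qquad e_{k,n}=\Big(\frac nk\Big)^\lambda+1+\log\frac nk .$$
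A superscript $i$ means that $\lambda=\lambda_i$. Also put
$$\Pi_{k,n}=\Big(\mathrm{Id}+\frac{K_{k+1}}k\Big)\cdots\Big(\mathrm{Id}+\frac{K_n}{n-1}\Big),\qquad \Pi_{n,n}=\mathrm{Id}.$$

**Lemma 6.** Let $Kg=\lambda g$ and $G_n=\sum_{k\le n}g(X_k)$. For $2\le\ell\le n$, with deterministic implied constants,
$$G_n=w_{\ell,n}G_\ell+\sum_{k=\ell+1}^nw_{k,n}\Delta_k(g)+O(\|g\|e_{\ell,n}),\tag2$$
$$\|\Pi_{\ell,n}g-w_{\ell,n}g\|\le C\|g\|e_{\ell,n}/\ell.\tag3$$

*Proof.* We have
$$G_k=\Big(1+\frac\lambda{k-1}\Big)G_{k-1}+\Delta_k(g)+(-1)^{k-1}\nu_{k-1}(K'g).$$
So the remainder in (2) is $\sum_{k=\ell+1}^n(-1)^{k-1}w_{k,n}\nu_{k-1}(K'g)$. Pair consecutive terms, as in [NY]. Since $\|\nu_k-\nu_{k-1}\|\le2/k$ and $|w_{k+1,n}-w_{k,n}|\le Cw_{k,n}/k$, its modulus is at most
$$C\|g\|\Big(1+\sum_{k=\ell+1}^n\frac{w_{k,n}}k\Big)\le C\|g\|e_{\ell,n}.$$

For (3), fix $v$. The probability vectors $z_k=(\ell/k)\Pi_{\ell,k}(v,\cdot)$ satisfy $kz_k=(k-1)z_{k-1}+z_{k-1}K_k$. The same argument therefore applies to $kz_k(g)$, with $z_k$ in place of $\nu_k$ and no martingale term. Divide the result by $\ell$. ∎

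Fix a basis of eigenfunctions from Lemma 5. For these functions and for the coordinates of the $g_i$, we have $\sum_{k=3}^nw_{k,n}^2\le Cs_\lambda(n)^2$. Thus (2) and Azuma's inequality give
$$\mathbb P(|G_n|>t\,s_\lambda(n))\le Ce^{-ct^2}.\tag4$$
Fix $\eta\in(0,1/4]$ with $s_\lambda(n)\le Cn^{1-2\eta}$ for all these eigenvalues. Applying (4) and (2) to the basis, we obtain
$$\mathbb P(\|\nu_n-\nu_\infty\|>n^{-\eta})\le Ce^{-cn^{2\eta}},\tag5$$
$$\mathbb E_\ell\|\nu_k-\nu_\infty\|\le C(\ell/k)^\eta\|\nu_\ell-\nu_\infty\|+Ck^{-\eta}\qquad(k\ge\ell\ge2).\tag6$$

**Lemma 7.** Consider a sequence of data, each consisting of a history of length $\ell\ge2$, a time $n\in(\ell,\infty]$, and deterministic functions $\psi_k:V\to\mathbb R$ for $\ell<k\le n$. Suppose that, along the sequence,
$$\sum_k\|\psi_k\|^2=O(1),\qquad \max_k\|\psi_k\|\to0,\qquad \sum_k\operatorname{Var}_{\mu_k}\psi_k\to\sigma^2 .$$
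Suppose also that either $\ell$ is fixed or $\nu_\ell\to\nu_\infty$. Then $\sum_k\Delta_k(\psi_k)\Rightarrow N(0,\sigma^2)$ under $\mathbb P_\ell$.

*Proof.* Put $v_k=\operatorname{Var}_{\mu_k}\psi_k$. Since $\|\nu_{k-1}K_k-\mu_k\|\le\|\nu_{k-1}-\nu_\infty\|$, Taylor's formula gives
$$\mathbb E_{k-1}e^{\mathrm i\Delta_k(\psi_k)}=e^{-v_k/2}+O\big(\|\psi_k\|^3+\|\psi_k\|^2\|\nu_{k-1}-\nu_\infty\|\big).$$
Condition successively and use (6). This yields
$$\Big|\mathbb E_\ell e^{\mathrm i\sum\Delta_k(\psi_k)}-e^{-\sum v_k/2}\Big|\le C\sum_k\|\psi_k\|^2\Big(\|\psi_k\|+(\ell/k)^\eta\|\nu_\ell-\nu_\infty\|+k^{-\eta}\Big)\to0 .$$
Apply this to $t\psi_k$ for each real $t$. ∎

*Proof of Theorem 1.* The strong laws follow from (5) and the symmetry of $\nu_\infty$.

Let $i\in I^+$. Dividing (2) by $\zeta^i_n$ makes the remainder $O(\ell^{-\lambda_i})$, uniformly in $n$. The martingale $\sum_k\Delta_k(g_i)/\zeta_k^i$ is bounded in $L^2$. Hence $S^i_n/\zeta^i_n$ is almost surely Cauchy, and its limit satisfies
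$$W_i=\frac{S^i_\ell}{\zeta^i_\ell}+\sum_{k>\ell}\frac{\Delta_k(g_i)}{\zeta^i_k}+O(\ell^{-\lambda_i}).\tag7$$
Since $\mathbb E|\Delta_k(g_i)|^2\to\operatorname{tr}\Sigma_i>0$, for large $\ell$ we get
$$\|W_i-\mathbb E_\ell W_i\|_{L^2}\ge c\ell^{1/2-\lambda_i}-C\ell^{-\lambda_i}>0 .$$
So $W_i$ is nonconstant.

For the other indices, fix a history of length $\ell$ and apply Lemma 7 to
$$\psi_k=\sum_{i\in I\setminus I^+}w^i_{k,n}\,\theta_i\cdot g_i/s_i(n).$$
The sum $\sum_k(w^i_{k,n})^2/s_i(n)^2$ tends to $1/(1-2\lambda_i)$ if $\lambda_i<1/2$, and to $1$ if $\lambda_i=1/2$. By (1) and (2), the stated independent Gaussian limits hold *conditionally on every fixed history*. Bounded functions of $(W_i)_{i\in I^+}$ are $L^1$ limits of functions of finite histories. Joint convergence and independence follow. Convergence of moments, and convergence in $L^r$, follow from (4).

The law of $(X_k)$ is invariant under permutations of $Q$. It is also invariant under permutations of $D$, extended oddly to $-D$. Averaging over the first group annihilates $g_1$, and that group fixes $g_2,g_3$. Averaging over the second annihilates $g_2$, and that group fixes $g_1,g_3$. Hence $S_n^1$ and $S_n^2$ are centred, and the three components are uncorrelated. These properties pass to the limit.

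For part 3, let $\lambda_i\le1/2$ and $\tau_n=\sum_{k=3}^n(\zeta_k^i)^{-2}$. Apply the maximal Azuma inequality on the ranges $\{n:\tau_n\le2^j\}$, and then the Borel–Cantelli lemma. This gives $\sum_{k=3}^n\Delta_k(g_i)/\zeta_k^i=O(\sqrt{\tau_n\log\log\tau_n})$ almost surely. Insert this bound in (2). ∎

## 3. Fourier bounds

From now on assume (E). Regard $U_k$ as the parent of $k$. This is the random recursive tree representation of Kürsten [K]. Given $U=(U_k)$, the steps form a Markov chain indexed by the tree.

If $0<p<1$, call $k\ge3$ *noisy* when $U_k$ and $k$ have the same parity. Otherwise, call it noisy when their parities differ. In both cases $k$ is noisy with probability at least $1/3$. There is $\varepsilon_0\in(0,1)$ such that, for noisy $k$,
$$K_k(X_{U_k},w)\ge\varepsilon_0\qquad\text{for all }w\in A_k.\tag8$$
In particular, from time $3$ on, every admissible step has conditional probability at least $\varepsilon_0/3$.

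Let $\mathcal B$ be the Voronoi cell at $0$ of the dual lattice $\{\theta:\theta\cdot\Lambda\subset2\pi\mathbb Z\}$. Our first bound adapts the isolated-vertex argument of [PQ]; see also [MT].

**Lemma 8.** For $0\le\ell<n$ and $\theta\in\mathcal B$,
$$|\mathbb E_\ell e^{\mathrm i\theta\cdot S_n}|\le Ce^{-c(n-\ell)|\theta|^2}.$$
Consequently $\mathbb P_\ell(S_n=x)\le C(n-\ell)^{-d/2}$ for all $x$.

*Proof.* We may assume $\ell\ge2$. Call $k\in(\ell,n]$ *free* if it is noisy and has no child up to time $n$. Let $N$ count the free times.

Given $U$ and all nonfree steps up to time $n$, the free steps are independent and satisfy (8). The characteristic function of each has squared modulus at most
$$1-\varepsilon_0^2\sum_{v,w\in A}\big(1-\cos(\theta\cdot(v-w))\big)\le1-c|\theta|^2 ,$$
because $A-A$ generates $\Lambda$. Hence $|\mathbb E_\ell e^{\mathrm i\theta\cdot S_n}|\le\mathbb Ee^{-cN|\theta|^2}$.

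The time $k$ is childless with probability $(k-1)/(n-1)$, independently of $U_k$. So $\mathbb EN\ge(n-\ell)/6$. Changing one of $U_{\ell+1},\dots,U_n$ changes $N$ by at most $3$. The bounded differences inequality gives $\mathbb P(N\le(n-\ell)/12)\le e^{-c(n-\ell)}$. Since $\mathcal B$ is bounded, the first claim follows. Fourier inversion gives the second. ∎

Lemma 8 gives no information for $|\theta|\ll n^{-1/2}$, a range that matters when $\lambda_*\ge1/2$. The next lemma covers it.

**Lemma 9.** There is $\varepsilon_*>0$ with the following property. Let $\phi:V\to\mathbb R$ and $2\le\ell\le n$. Put
$$\phi_k=\Pi_{k,n}\phi,\qquad b_k=\max_{A_k}\phi_k-\min_{A_k}\phi_k .$$
If $b_k\le\varepsilon_*$ for all $\ell<k\le n$, then
$$\Big|\mathbb E_\ell\exp\Big(\mathrm i\sum_{k\le n}\phi(X_k)\Big)\Big|\le C\exp\Big(-c\min\Big\{\ell,\sum_{k=\ell+1}^nb_k^2\Big\}\Big).$$

*Proof.* Put $\varepsilon=\varepsilon_0/3$, $t=\varepsilon/32$ and $\varepsilon_*=\varepsilon/12$. All expectations below are conditional on a fixed history of length $\ell$.

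*Step 1: two copies on one tree.* For $j\le\ell$, let *family $j$* consist of the times whose ancestral line first meets $\{1,\dots,\ell\}$ at $j$. Let $X'$ be a second copy of the process, with the same history and the same $(U_k)_{k>\ell}$, conditionally independent of $X$ given $U$. Let $\mathcal H_k$ be generated by $(U_h,X_h,X'_h)_{\ell<h\le k}$. For $\ell\le k\le n$ define
$$N^j_k=\sum_{h\le k,\ h\in\text{family }j}\big(\phi_k(X_h)-\phi_k(X'_h)\big),\qquad F_k=\sum_{j\le\ell}(1-\cos N_k^j).$$

Given $U$, the families are independent. Therefore
$$\big|\mathbb E[e^{\mathrm i\sum\phi(X_k)}\mid U]\big|^2=\prod_j\mathbb E[\cos N_n^j\mid U]\le e^{-\mathbb E[F_n\mid U]}\le\mathbb E[e^{-tF_n}\mid U].$$
Here each factor is a squared modulus, so it is nonnegative. The last step uses $t\le1$ and Jensen's inequality. It thus suffices to bound $\mathbb Ee^{-tF_n}$.

*Step 2: the drift of $F$.* Fix $k>\ell$. Let $\omega_j$ be the fraction of $\{1,\dots,k-1\}$ in family $j$. Put
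$$\xi=\phi_k(X_k)-\phi_k(X_k'),\qquad \xi_j=\xi\,1_{\{k\in\text{family }j\}} .$$
Since $\phi_{k-1}=\phi_k+K_k\phi_k/(k-1)$, we have
$$d_j:=N^j_k-N^j_{k-1}=\xi_j-\mathbb E[\xi_j\mid\mathcal H_{k-1}].$$
Write $v_j=\mathbb E[d_j^2\mid\mathcal H_{k-1}]$. Since $|\xi|\le b_k$,
$$|F_k-F_{k-1}|\le\sum_j|d_j|\le2b_k,\qquad v_j\le\omega_jb_k^2 .$$

Given $\mathcal H_{k-1}$ and a noisy $U_k$, the two terms of $\xi$ are independent. By (8), each has variance at least $\varepsilon_0b_k^2/2$. Hence
$$\sum_jv_j\ge\mathbb E\big[\operatorname{Var}(\xi\mid\mathcal H_{k-1},U_k)\mid\mathcal H_{k-1}\big]\ge\varepsilon b_k^2 .$$
Let $\mathcal D_k=\mathbb E[F_k-F_{k-1}\mid\mathcal H_{k-1}]$. Taylor's formula, with second-order and third-order remainders respectively, gives
$$\mathcal D_k\ge-\frac{b_k^2}2,\qquad \mathcal D_k\ge\frac{b_k^2}2\Big(\varepsilon-\sum_j\omega_j(1-\cos N^j_{k-1})-\frac83b_k\Big).\tag9$$

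*Step 3: the families stay balanced.* Choose $\tau\in(0,t]$ with $\tau\log(e/\tau)\le t^2/4$. Call time $k\ge\ell$ *balanced* if every set of at most $\tau\ell$ families occupies a fraction at most $2t$ of $\{1,\dots,k\}$.

For a fixed such set, this fraction is a martingale in $k$. It starts at a value at most $t$, and its increment at time $k$ is at most $1/k$ in modulus. By the maximal Azuma inequality, it ever exceeds $2t$ with probability at most $e^{-t^2\ell/2}$. There are at most $(e/\tau)^{\tau\ell}$ such sets. So all times are balanced, except on an event of probability at most $e^{-t^2\ell/4}$.

*Step 4: conclusion.* Suppose that time $k-1$ is balanced and $F_{k-1}\le4t\tau\ell$. Then at most $\tau\ell$ families have $1-\cos N^j_{k-1}>4t$. Consequently
$$\sum_j\omega_j(1-\cos N_{k-1}^j)\le2\cdot2t+4t=\varepsilon/4,$$
and (9) gives $\mathcal D_k\ge8tb_k^2$. Using $e^{-x}\le1-x+x^2$ for $|x|\le1$, we obtain
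$$\mathbb E[e^{-t(F_k-F_{k-1})}\mid\mathcal H_{k-1}]\le1-4t^2b_k^2 .$$
In every case, the first bound in (9) shows that this conditional expectation is at most
$$1+tb_k^2/2+4t^2b_k^2\le1-4t^2b_k^2+b_k^2 .$$

Let $u_k=\mathbb E[e^{-tF_k};\ \text{times }\ell,\dots,k\text{ are balanced}]$. The last two displays imply
$$u_k\le(1-4t^2b_k^2)u_{k-1}+b_k^2e^{-4t^2\tau\ell}.$$
With $z=e^{-4t^2\tau\ell}/(4t^2)$, this reads $u_k-z\le(1-4t^2b_k^2)(u_{k-1}-z)$. Hence $u_n\le z+\exp(-4t^2\sum_{k>\ell}b_k^2)$. Adding the probability from Step 3 completes the proof. ∎

**Proposition 10.** There is $r>1$ such that, for all large $n$ and all $\theta\in\mathcal B$,
$$|\mathbb Ee^{\mathrm i\theta\cdot S_n}|\le C\exp(-c|B_n\theta|^r).$$

*Proof.* Write $\Phi$ for the left side. For $i\in I$ put
$$t_i=(\theta^\top\Sigma_i\theta)^{1/2},\qquad x_i=s_i(n)t_i,\qquad a_i=\max(\lambda_i,1/2)<1,\qquad y=n\max_{i\in I}t_i^{1/a_i}.$$
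The length $|P_j\theta|$ is at most $C$ times the sum of the $t_i$ with $s_i\in\{\sigma_1,\dots,\sigma_j\}$. Hence $|B_n\theta|\le C\max_ix_i$. It suffices to prove, for each $i$, that $\Phi\le C\exp(-cx_i^{r_i})$ with some $r_i>1$.

Take $\phi=\sum_{i\in I}\theta\cdot g_i$ in Lemma 9. Then $\sum_{k\le n}\phi(X_k)$ differs from $\theta\cdot S_n$ by a deterministic constant. Since $\|\theta\cdot g_i\|\le Ct_i$, (3) gives
$$\phi_k=\sum_{i\in I}w^i_{k,n}\,\theta\cdot g_i+O\Big(\frac1k\max_it_i(n/k)^{a_i}\Big).$$
For $k\ge y$ we have $t_i(n/k)^{a_i}\le(y/k)^{a_i}\le(y/k)^{1/2}$. Also, $b_k$ is at least the standard deviation of $\phi_k$ under $\mu_k$. By (1), for $\max(y,2)\le k\le n$,
$$c\max_it_i(n/k)^{\lambda_i}-\frac Ck\ \le\ b_k\ \le\ C\sqrt{y/k}.\tag{10}$$

We first prove
$$\Phi\le Ce^{-cy}.\tag{11}$$
We may assume that $y$ is large. Let $i$ attain the maximum defining $y$. Put $\ell=\lceil My\rceil$, where $M\ge1$ is a constant large enough that (10) gives $b_k\le\varepsilon_*$ for $k>\ell$.

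* If $\lambda_i\le1/2$, then $y=nt_i^2\le Cn|\theta|^2$, and Lemma 8 applies.
* If $2\ell>n$, then $t_i\ge c$. So again $y\le Cnt_i^2$, and Lemma 8 applies.
* Otherwise, (10) gives $b_k\ge c(y/k)^{\lambda_i}-C/k$. This is bounded below by a positive constant for $\ell<k\le2\ell$, and Lemma 9 applies.

This proves (11). If $\lambda_i\ne1/2$, then $y\ge x_i^{1/a_i}$, so (11) is the required bound.

It remains to treat $\lambda_i=1/2$, where $x_i^2\le y\log n$. If $y\ge n^{1/4}$, then $x_i^2\le4y\log y$. Thus $y\ge cx_i^{3/2}$, and (11) suffices.

If $y<n^{1/4}$, take $\ell=\lceil\sqrt n\rceil$. For large $n$, (10) gives $b_k\le\varepsilon_*$ for $k>\ell$, and
$$\sum_{k=\ell+1}^nb_k^2\ge c\,t_i^2\sum_{k=\ell+1}^n\frac nk-C\ge cx_i^2-C .$$
Also $x_i^2\le\ell$. Lemma 9 therefore gives $\Phi\le Ce^{-cx_i^2}$. ∎

## 4. Proof of Theorem 2

**Local convergence.** By (1), $\sum_i\Sigma_i$ is the covariance matrix of $\mu_1$, which is nonsingular. So the $E_i$ span $\mathbb R^d$, and $B_n$ is invertible.

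Suppose $s_i=\sigma_j$. Then $P_{j'}S^i_n=0$ for $j'>j$, and $P_{j'}S^i_n/\sigma_{j'}(n)\to0$ in probability for $j'<j$. Theorem 1 thus gives $B_n^{-1}S_n\Rightarrow W$.

By Proposition 10, $|\mathbb Ee^{\mathrm i\xi\cdot W}|\le Ce^{-c|\xi|^r}$ with $r>1$. Hence $W$ has a density $f$, and its inversion integral defines an entire function. For $x\in\Lambda_n$,
$$\det B_n\cdot\mathbb P(S_n=x)=\frac{|\Lambda|}{(2\pi)^d}\int_{B_n\mathcal B}e^{-\mathrm i\xi\cdot B_n^{-1}x}\,\mathbb Ee^{\mathrm i\xi\cdot B_n^{-1}S_n}\,d\xi .$$
Proposition 10 and dominated convergence give the local limit, uniformly in $x$.

**Positivity.** The vector $W$ is the image of $(W_i)_{i\in I}$ under a surjective linear map $\prod_{i\in I}E_i\to\mathbb R^d$. The Gaussian factors are independent of the rest and nondegenerate on their spaces $E_i$. Since $f$ is continuous, it suffices to prove the following claim.

> Near every $x\in\prod_{i\in I^+}E_i$, the law of $(W_i)_{i\in I^+}$ dominates a positive multiple of Lebesgue measure.

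All indices below lie in $I^+\subset\{1,2\}$.

*Histories leading to $x$.* Write $x_i=\sum_vu_i(v)g_i(v)$, with $u_1$ supported on $Q$ and $u_2$ on $D$. Since $g_i$ sums to zero over the relevant set, we may take $u_i$ to have zero sum. For large $\ell$, choose a history in which each step $v$ is used

* $\ell\mu_2(v)/2+O(1)$ times at even times, and
* $\ell\mu_1(v)/2+\sum_i\zeta_\ell^iu_i(v)+O(1)$ times at odd times.

Such a history exists by (8), because $\mu_k$ has support $A_k$ and $\zeta^i_\ell=o(\ell)$. Along these histories, $\nu_\ell\to\nu_\infty$ and $S^i_\ell=\zeta^i_\ell x_i+O(1)$.

Put $Z_i=\ell^{\lambda_i-1/2}(W_i-x_i)$. By (7),
$$Z_i=\ell^{\lambda_i-1/2}\sum_{k>\ell}\frac{\Delta_k(g_i)}{\zeta_k^i}+O(\ell^{-1/2}).$$
By Lemma 7 and (1), under $\mathbb P_\ell$ the $Z_i$ converge jointly to independent $N(0,\Sigma_i/(2\lambda_i-1))$ vectors.

*Convergence of densities.* Let $\xi\in\prod E_i$. Take $\phi=\sum_i\ell^{\lambda_i-1/2}\xi_i\cdot g_i/\zeta^i_n$ in Lemma 9. By (1) and (3), once $\ell$ exceeds a constant,
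$$b_k\asymp h_k:=\ell^{-1/2}\max_i(\ell/k)^{\lambda_i}|\xi_i|\qquad(\ell<k\le n).$$
Fix a constant $\varepsilon'\in(0,1)$ such that $h_k\le\varepsilon'$ implies $b_k\le\varepsilon_*$. Let $\ell'\ge\ell$ be the least integer with $h_{\ell'}\le\varepsilon'$.

Apply Lemma 9 at time $\ell'$, keep only the terms $\ell'<k\le2\ell'$, and let $n\to\infty$. This gives
$$|\mathbb E_\ell e^{\mathrm i\xi\cdot Z}|\le C\exp(-c\,\ell'h_{\ell'}^2).$$
If $\ell'=\ell$, then $\ell'h_{\ell'}^2\ge c|\xi|^2$. Otherwise $h_{\ell'}\ge\varepsilon'/2$ and $\ell'h_{\ell'}\ge\ell h_\ell\ge c|\xi|$. In both cases the bound is at most $Ce^{-c|\xi|}$, uniformly in $\ell$.

By Fourier inversion, the conditional densities of $Z$ converge uniformly to a nondegenerate Gaussian density. So for one large $\ell$, the conditional density of $(W_i)_{i\in I^+}$ is bounded below by a positive constant near $x$. The chosen history has positive probability, which proves the claim. ∎

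## 5. Proof of Theorem 4

The key point is that the return probability has different constants for gaps much shorter and much longer than the elapsed time.

Call a history of length $\ell$ *typical* if $\|\nu_\ell-\nu_\infty\|\le\ell^{-\eta}$ and $|S^i_\ell|\le\sqrt\ell\log\ell$ for all $i\in I$. By (4) and (5), the history is atypical with probability at most $Ce^{-c(\log\ell)^2}$.

**Lemma 11.** Fix $\varepsilon\in(0,1)$. As $\ell,j\to\infty$ through multiples of $\varpi$, uniformly over typical histories,
$$j\,\mathbb P_\ell(S_{\ell+j}=S_\ell)\longrightarrow\begin{cases}c_0,&j\le\ell^{1-\varepsilon},\\ \kappa c_0,&j\ge\ell^{1+\varepsilon}.\end{cases}$$

*Proof.* It suffices to argue along arbitrary sequences of typical histories. Put $n=\ell+j$ and $\lambda_+=\max(\lambda_*,0)<1/2$. By (2),
$$S_n-S_\ell=\sum_{i\in I}\Big[(w^i_{\ell,n}-1)S^i_\ell+\sum_{k=\ell+1}^nw^i_{k,n}\Delta_k(g_i)+O(e^i_{\ell,n})\Big].$$

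Suppose $j\le\ell^{1-\varepsilon}$. The first term is $O(j\ell^{-1/2}\log\ell)=o(\sqrt j)$, and the remainder is $O(1)$. Also $w^i_{k,n}\to1$ uniformly in $k$.

Suppose $j\ge\ell^{1+\varepsilon}$. The first term is $O(\sqrt n\,(\ell/n)^{1/2-\lambda_+}\log\ell)=o(\sqrt j)$, and the remainder is $o(\sqrt j)$. Also $j^{-1}\sum_k(w^i_{k,n})^2\to1/(1-2\lambda_i)$.

By Lemma 7 and (1), $(S_n-S_\ell)/\sqrt j$ converges to $N(0,\Sigma)$ in the first case and to $N(0,\Sigma_\infty)$ in the second. The increment $S_n-S_\ell$ lies in $\Lambda$. Fourier inversion, with Lemma 8 providing domination, gives the result. ∎

Fix $h\ge1$; constants may now depend on $h$. For positive multiples $j_1,\dots,j_h$ of $\varpi$, put $n_a=j_1+\dots+j_a$ and
$$P(\mathbf j)=\mathbb P(S_{n_1}=\dots=S_{n_h}=0).$$
Let $T(n)$ be the sum of $P(\mathbf j)$ over all such tuples with $\max_aj_a\le n$. Returns occur only at multiples of $\varpi$, so
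$$T(n/h)\le\mathbb E\binom{R_n}h\le T(n).\tag{12}$$

Write $j_a=n^{u_a}$. Call $\mathbf j$ *separated* if $u_a\ge\varepsilon$ for all $a$, and $|u_a-u_b|\ge\varepsilon$ for $a\ne b$. The measures
$$\frac\varpi{\log n}\sum_{j\le n,\ \varpi\mid j}\frac1j\,\delta_{\log j/\log n}$$
converge to Lebesgue measure on $[0,1]$. Lemma 8 gives $P(\mathbf j)\le C/\prod_a j_a$. Hence the nonseparated tuples contribute at most $(C\varepsilon+o(1))(\log n)^h$ to $T(n)$.

Consider a separated tuple. Call $a$ a *record* if $u_a>u_b$ for all $b<a$. For $a\ge2$ and large $n$, we have $j_a\ge n_{a-1}^{1+\varepsilon/2}$ if $a$ is a record, and $j_a\le n_{a-1}^{1-\varepsilon/2}$ otherwise. Since $n_a\ge n^\varepsilon$, the probability of an atypical history at some $n_a$ is $o(n^{-h})$.

Apply Theorem 2 to the first gap, and Lemma 11 successively to the others. Uniformly over separated tuples,
$$P(\mathbf j)=(1+o(1))\frac{c_0^h\,\kappa^{\operatorname{rec}(u)}}{j_1\cdots j_h},$$
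where $\operatorname{rec}(u)$ counts the records, including $a=1$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives
$$\frac{T(n)}{(\log n)^h}\to\Big(\frac{c_0}\varpi\Big)^h\int_{[0,1]^h}\kappa^{\operatorname{rec}(u)}du=\Big(\frac{c_0}\varpi\Big)^h\prod_{a=1}^h\frac{\kappa+a-1}a .$$
The last equality uses the classical fact that the record indicators of independent uniform variables are independent, with means $1/a$.

By (12), and since $\log n\to\infty$, the $h$-th moment of $R_n/\log n$ tends to
$$(c_0/\varpi)^h\,\kappa(\kappa+1)\cdots(\kappa+h-1).$$
These are the moments of $(c_0/\varpi)\Gamma_\kappa$, and they determine its law. ∎

## 6. Proof of Theorem 3

Admissible steps have conditional probability at least $\varepsilon_0/3$, and the symmetric set $A-A$ generates $\Lambda$. So the conditional Borel–Cantelli lemma gives an almost sure dichotomy. Either $|S_n|\to\infty$, or every vertex is visited infinitely often and $0$ is visited at infinitely many even times.

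**Case $d\ge3$.** Lemma 8 gives $\sum_n\mathbb P(S_n=0)<\infty$.

**Case $\lambda_*>1/2$.** By Theorem 1, $S_n/n^{\lambda_*}\to P_1W$ almost surely. By Theorem 2, this limit is almost surely nonzero.

**Case $d=1$, $\lambda_*\le1/2$.** The proof of Theorem 1 shows that, given any history, $S_n/s_{\lambda_*}(n)$ converges to a nondegenerate centred Gaussian. Hence $\mathbb P_\ell(S_n>0\text{ infinitely often})\ge1/2$ for every $\ell$. By Lévy's zero–one law, this event has probability one. The same holds for $S_n<0$. Since steps are bounded, $|S_n|$ does not tend to infinity.

**Case $d=2$, $\lambda_*<1/2$.** The limit in Theorem 4 has no atom at $0$, so $R_n\to\infty$ almost surely.

**Case $d=2$, $\lambda_*=1/2$.** Here $\det B_n\ge n\sqrt{\log n}$ for large $n$. Theorem 2 gives
$$\sum_{k=N}^{3N}\mathbb P(S_k=0)\le\frac C{\sqrt{\log N}}.\tag{13}$$
We show that one return is followed, on average, by at least $c\log N$ more. We compare with independent steps, in the spirit of [CL].

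Let $T$ be the first even time $k\in[N,2N]$ with $S_k=0$ and $\|\nu_k-\nu_\infty\|\le k^{-\eta}$. Set $T=\infty$ if there is no such time. Put $J=\lfloor N^{\eta/3}\rfloor$. On $\{T<\infty\}$, for $T\le k\le T+J$,
$$\|\nu_k-\nu_\infty\|\le N^{-\eta}+2J/N\le3N^{-\eta}.$$
Given the history at time $T$, the next $J$ steps can therefore be coupled with independent steps of laws $\mu_k$, with failure probability at most $3JN^{-\eta}$.

At even times, the independent walk is a symmetric random walk on $\Lambda$ with step support $A-A$. By the classical local limit theorem, its expected number of returns within $J$ steps is at least $c\log J$. So the conditional expected number of zeros of $S$ in $(T,T+J]$ is at least
$$c\log J-3J^2N^{-\eta}\ge c'\log N$$
for large $N$. Comparing with (13), we obtain
$$\mathbb P(T<\infty)\le C(\log N)^{-3/2}.$$
This is summable along $N=2^j$. By the Borel–Cantelli lemma and (5), almost surely $S_k=0$ for only finitely many even $k$. Hence $|S_n|\to\infty$. ∎

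## References

[BL] B. Bercu and L. Laulin, *On the multi-dimensional elephant random walk*, J. Stat. Phys. 175 (2019), 1146–1163.

[CL] N. Curien and L. Laulin, *Recurrence of the plane elephant random walk*, C. R. Math. Acad. Sci. Paris 362 (2024), 1183–1188.

[ET] P. Erdős and S. J. Taylor, *Some problems concerning the structure of random walk paths*, Acta Math. Acad. Sci. Hungar. 11 (1960), 137–162.

[GLR] H. Guérin, L. Laulin and K. Raschel, *A fixed-point equation approach for the superdiffusive elephant random walk*, Ann. Inst. Henri Poincaré Probab. Stat. 62 (2026), 973–1005; arXiv:2308.14630.

[K] R. Kürsten, *Random recursive trees and the elephant random walk*, Phys. Rev. E 93 (2016), 032111.

[MT] H. Murahara and G. Tokumitsu, *Optimal rates in local and central limit theorems for the elephant random walk*, arXiv:2610.35019.

[NY] N. Naganuma and K. Yura, *Elephant random walks on coverings of dipole graphs*, arXiv:2603.26059.

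[PQ] Y. Peres and S. Qin, *Transition probabilities of step-reinforced random walks*, arXiv:2604.07227.

[Q] S. Qin, *Recurrence and transience of multidimensional elephant random walks*, Ann. Probab. 53 (2025), 1049–1078.

[Sh] S. Shibata, *Functional limit theorems for elephant random walks on general periodic structures*, arXiv:2511.10347.

[TV] H. Trinas and G. Valle, *A superdiffusive local limit theorem for the elephant random walk and the breakdown of log-concavity*, arXiv:2609.14753.
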